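\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\oo}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\Ext}{\mathcal Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{A bijective Krichever correspondence\\ for algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the image of the Krichever--Parshin--Osipov map in every
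dimension and construct its inverse. A subalgebra
$B\subset K=k((z_1))\dots((z_n))$ and a $B$-submodule $W\subset K^r$ come
from a projective variety with a flag and a sheaf exactly when they are
closed and $B$ has a polarization for which finitely many twists of $B$
and $W$ are Fredholm. A polarization is a finite-dimensional space of
power series subject to $n$ B\'ezout identities.

The geometric data are also more general than before. Cohen--Macaulay
varieties and vector bundles are replaced by varieties and sheaves
satisfying Serre's condition $S_2$, which cannot be weakened. Flags of
ample Cartier divisors are replaced by flags with affine strata.
\end{abstract}

\section{Introduction}

Expansion at a marked smooth point turns a projective curve with a torsion
free sheaf into a pair of subspaces $B\subset k((z))$,
$W\subset k((z))^r$. This is the Krichever map (\cite{Kr}, \cite{SW}). It
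is a bijection onto the pairs in which $B$ is a subalgebra, $BW\subset W$,
and both subspaces are Fredholm (\cite{Mu}).

Parshin \cite{P} defined such a map for surfaces, and Osipov \cite{O} for
varieties of any dimension $n$, with $K=k((z_1))\dots((z_n))$ in place of
$k((z))$. Osipov's main result \cite[theorem~6]{O} concerns
Cohen--Macaulay varieties, flags of ample Cartier divisors and vector
bundles. It says that the map is injective, and that the cohomology of the
bundle is computed by an explicit complex $C(W)$, formed from $W$ and the
coordinate subspaces of $K^r$. It does not say which pairs $(B,W)$ occur.

That problem has been studied for $n=2$. Osipov and Zheglov
\cite[\S3]{OZ} took the first steps, and asked in their remark~4 whether
finite-dimensionality of the cohomology of $C(W)$ can be used to recognize
the image. Kurke, Osipov and Zheglov \cite{KOZ1} obtained a bijection by
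passing from surfaces to formal ribbons, which need not be algebraic.
Zheglov \cite{Z1} allowed $\mathbb Q$-Cartier divisors on surfaces that
are not Cohen--Macaulay, using different pairs, which lie in
$k[[z_1]]((z_2))$; see \cite{Z2} for the corresponding operator theory in
$n$ variables. By \cite{KOZ2}, the pair in $K$ attached to such a surface
is that of its Cohen--Macaulayfication. We know of no earlier description
of the image for any $n\ge2$.

Here we describe the image for all $n$, over any field
(theorem~\ref{main}). Call $W$ Fredholm if $C(W)$ has finite-dimensional
cohomology. A subalgebra $B$ and a $B$-module $W$ are of geometric origin
if and only if
\begin{itemize}
\item $B$ and $W$ are closed with respect to the residue pairing;
\item $B$ has a polarization $\Lambda\subset k[[z_1,\dots,z_n]]$
(see \S4) such that
\item $\Lambda^mB$ and $\Lambda^mW$ are Fredholm for $0\le m<\dim\Lambda$.
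\end{itemize}
None of the three conditions can be omitted. No finite generation is
assumed, nor anything about the spaces of leading coefficients.

The bijection holds for all projective $S_2$-varieties, in particular all
normal ones, with $S_2$-sheaves and flags with affine strata. For this we
show that the intersection property \cite[theorem~5]{O} is equivalent to
$S_2$ (theorem~\ref{inter}). For its analogue for the full adelic groups
see \cite{BG}, \cite{Ba}.

The functors $A_\sigma$, the complex $C(W)$ and the definition of the map
are those of \cite{O}. Lemmas~\ref{coh} and~\ref{filt} adapt
Grothendieck's finiteness and Lefschetz arguments \cite{SGA}. The
Enriques--Severi--Zariski lemma was already combined with a partition of
unity in \cite[proposition~2]{P}.

\medskip
The plan is as follows.

Section 2 contains lemmas on flags and $S_2$-sheaves.

Section 3 proves the intersection theorem.

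Section 4 constructs the map and shows that the three conditions are
necessary.

Section 5 builds a variety from a pair that satisfies them.

Section 6 proves that the two constructions are mutually inverse.

\medskip
We use the following notation. The field $k$ is arbitrary, and
$[n]=\{0,\dots,n\}$. As a subscript, $(i)$ stands for the set $\{i\}$. The
dimension of a coherent sheaf is that of its support; a sheaf of negative
dimension is zero. For an invertible sheaf $L$ we write $FL^m$ for
$F\otimes L^{\otimes m}$. The product of two $k$-subspaces is the span of
the products of their elements. An inverse system $(M_j)$ is
\emph{pro-zero} if for each $j$ the map $M_l\to M_j$ vanishes for
$l\gg j$.

\section{Technical lemmas}

In this section and the next, $X$ is a projective $k$-scheme of pure
dimension $n$, possibly nonreduced. A coherent sheaf $F$ is \emph{pure} if
its associated points are generic points of $X$. It is an
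\emph{$S_2$-sheaf} if $\operatorname{depth}F_y\ge\min(2,\dim\oo_{X,y})$
for all $y$.

We recall some standard facts (see \cite[propositions 1.1.6, 1.1.10]{HL}).
A pure sheaf $F$ has a \emph{hull}, the unique $S_2$-sheaf $F^h\supset F$
with $\dim F^h/F\le n-2$. If $X$ is integral, then $X^h=\Spec\oo_X^h$ is
finite and birational over $X$, and $F^h$ is an $S_2$-sheaf on $X^h$. Let
$\omega$ be the dualizing complex of $X$, let $L$ be ample, and let $F$ be
an $S_2$-sheaf. For $q<n$ and $m\gg0$,
\begin{equation}\label{dual}
H^q(X,FL^{-m})^*=H^0\bigl(X,\Ext^{-q}(F,\omega)L^m\bigr),
\qquad \dim\Ext^{-q}(F,\omega)\le q-2 .
\end{equation}

\begin{defn}
An \emph{affine flag} is a chain of closed subsets
$X=Y_0\supset Y_1\supset\dots\supset Y_n\supset Y_{n+1}=\varnothing$ such
that every stratum $U_i=Y_i\setminus Y_{i+1}$ is affine.
\end{defn}

We give $Y_i$ the reduced structure and denote its ideal sheaf by $J_i$.
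Let $\iota_i$ be the open immersion $X\setminus Y_{i+1}\to X$.

\begin{lemma}\label{flag}
In an affine flag, $Y_i$ has pure dimension $n-i$, and each of its
irreducible components meets $Y_n$.
\end{lemma}

\begin{proof}
In an integral projective scheme of positive dimension, the complement of
a nonempty affine open set is nonempty and of pure codimension one
\cite[21.12.7]{EGA}. Descending induction on $i$ therefore gives
$\dim Y_i\le n-i$. Suppose that $Y_i$ has pure dimension $n-i>0$. Then
none of its components lies in $Y_{i+1}$. So each meets $Y_{i+1}$ in a
nonempty set of pure dimension $n-i-1$, which is a union of components of
$Y_{i+1}$. Both assertions follow.
\end{proof}

Put $\cH^q_\circ=\varinjlim_Z\cH^q_Z$, the limit of the local cohomology
sheaves over the closed subsets $Z$ of dimension at most $n-3$.

\begin{lemma}\label{coh}
If $F$ is an $S_2$-sheaf, then $\cH^2_\circ(F)$ is coherent.
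\end{lemma}

\begin{proof}
After pushing forward along a finite surjection, we may assume that
$X=\mathbb P^n$ and $F$ is reflexive. There is an exact sequence
$0\to F\to E\to G\to0$ with $E$ locally free and $G$ torsion free. We have
$\cH^q_\circ(E)=0$ for $q\le2$ and $\cH^q_\circ(G^h)=0$ for $q\le1$. Hence
$\cH^2_\circ(F)=\cH^1_\circ(G)=\cH^0_\circ(G^h/G)$, which is coherent.
\end{proof}

Fix an affine flag and let $n\ge1$. For an $S_2$-sheaf $F$ put
$F(*)=\iota_{0*}\iota_0^*F$. By the condition $S_2$, a section of $F(*)$
belongs to $F$ as soon as it does so at each generic point $\eta$ of
$Y_1$. For $j\ge0$ let $F_j\subset F$ consist of the sections whose germ
at each $\eta$ lies in $J_1^jF_\eta$. Then $F/F_j$ is a pure sheaf on the
$(n-1)$-dimensional scheme defined by $J_1^j$, and we form its hull there.
By the depth lemma, $F_j$ is an $S_2$-sheaf on $X$.

\begin{lemma}\label{filt}
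Let $F$ be an $S_2$-sheaf.
\begin{enumerate}
\item The filtrations $F_j$ and $J_1^jF$ are cofinal.
\item The system $H^q(X,F_j)$ is pro-zero for $q<\min(2,n)$.
\item The system $Q_j=(F/F_j)^h/(F/F_j)$ is pro-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an ample $L$ such that $J_1L$ is generated by sections
$\lambda_1,\dots,\lambda_s$. As $U_0$ is affine, there are
$\mu_a\in H^0(U_0,L^{-1})$ with $\sum\lambda_a\mu_a=1$. At $\eta$ the
$\mu_a$ are fractions whose common denominator is a parameter of the
one-dimensional ring $\oo_{X,\eta}$. This parameter divides all elements
of some power of the maximal ideal. So there is $c$ such that
$\mu_aF_{j+c}\subset F_jL^{-1}$ for all $a$ and $j$. Expanding
$(\sum\lambda_a\mu_a)^m=1$, we factor the inclusion $F_{j+cm}\subset F_j$
as
\begin{equation}\label{fact}
F_{j+cm}\longrightarrow(F_jL^{-m})^{\oplus s^m}\longrightarrow F_j ,
\end{equation}
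where the second map is given by sections of $J_1^mL^m$.

Thus $F_{cm}\subset J_1^mF\subset F_m$, which is item 1. Item 2 holds
because, by \eqref{dual}, the middle term of \eqref{fact} has no $H^q$ for
$m\gg0$.

We have $Q_j=\cH^1_\circ(F/F_j)$ and $\cH^1_\circ(F)=0$. So the system
$Q_j$ embeds in the system $\cH^2_\circ(F_j)$. Let
$T\subset\cH^2_\circ(F_j)$ be the subsheaf of sections supported on $Y_1$.
By lemma~\ref{coh}, $J_1^mT=0$ for some $m$. The first map in \eqref{fact}
sends $Q_{j+cm}$ into $(TL^{-m})^{\oplus s^m}$, and the second map kills
this sheaf. This proves item 3.
\end{proof}

\section{The functors $A_\sigma$ and their combinatorial properties}

We recall the functors $A_\sigma$, $\sigma\subset[n]$, of
\cite[\S\S3, 4]{O}. They are defined on quasicoherent sheaves and commute
with filtered direct limits. One sets $A_\varnothing=H^0(X,\cdot)$. For
coherent $F$ and $i=\min\sigma$,
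\begin{equation}\label{rec}
A_\sigma(F)=\varprojlim_l
A_{\sigma\setminus i}\bigl(\iota_{i*}\iota_i^*(F/J_i^lF)\bigr).
\end{equation}
There are compatible maps $A_\sigma\to A_\tau$ for $\sigma\subset\tau$.
Their alternating sums make a complex $A(F)$, with
$\bigoplus_{|\sigma|=q+1}A_\sigma(F)$ in degree $q\ge0$. By
\cite[proposition~4, theorem~2]{O}, for any affine flag $A_\sigma$ is
exact when $\sigma\ne\varnothing$, and
\[
H^q(A(F))=H^q(X,F).
\]

Three further properties are immediate from \eqref{rec}. The functors
commute with direct images under finite morphisms, the flag being pulled
back. For coherent $F$, the group $A_{(i)}(F)$ vanishes exactly when the
support of $F$ misses $U_i$. Finally, for coherent $F$,
$\sigma\ne\varnothing$ and $i\le\min\sigma$,
\begin{equation}\label{compl}
A_\sigma(F)=\varprojlim_lA_\sigma(F/J_i^lF).
\end{equation}

\begin{lemma}\label{van}
If $T$ is coherent and $\dim T<|\sigma|-1$, then $A_\sigma(T)=0$.
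\end{lemma}

\begin{proof}
For $|\sigma|\le1$ we have $T=0$. Otherwise let $i=\min\sigma$, and let
$T'$ be a coherent subsheaf of $\iota_{i*}\iota_i^*(T/J_i^lT)$. It has no
associated point in $Y_{i+1}$, so $\dim T'/J_{i+1}^mT'\le\dim T-1$ for all
$m$. By induction on $|\sigma|$ and \eqref{compl},
$A_{\sigma\setminus i}(T')=0$. Now apply \eqref{rec}.
\end{proof}

\begin{theorem}\label{inter}
Let $F$ be a pure sheaf on a projective scheme of pure dimension $n$ with
an affine flag.
\begin{enumerate}
\item All the maps $A_\sigma(F)\to A_\tau(F)$,
$\sigma\subset\tau\subset[n]$, are injective.
\item The equality $A_\sigma(F)\cap A_\tau(F)=A_{\sigma\cap\tau}(F)$ holds
in $A_{[n]}(F)$ for all $\sigma,\tau\subset[n]$ if and only if $F$ is an
$S_2$-sheaf.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove item 1 and the sufficiency in item 2 by induction on $n$. The
case $n=0$ is trivial. Since $F\subset F^h$ and the functors are left
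exact, we may assume in both items that $F$ is an $S_2$-sheaf.

\underline{Case 1.} Neither set contains $0$. For
$\sigma\subset\{1,\dots,n\}$, lemma~\ref{filt} and \eqref{compl} give
\[
A_\sigma(F)=\varprojlim A_\sigma(F/F_j)
=\varprojlim A_\sigma\bigl((F/F_j)^h\bigr).
\]
The only exception is $n=1$, $\sigma=\varnothing$. There the first
equality is replaced by an injection, which is all that case 1 asserts for
$n=1$. Both assertions hold for $(F/F_j)^h$ by induction, and they pass to
the inverse limit.

\underline{Case 2.} Both sets contain $0$. The sheaf $F(*)$ is a filtered
union of $S_2$-sheaves $F'\supset F$, namely the hulls of its coherent
subsheaves containing $F$. For $0\notin\rho$ we have
$A_{\rho\cup0}(F)=\varinjlim A_\rho(F')$. Both assertions follow from
case~1.

\underline{Case 3.} Exactly one set contains $0$. For $0\notin\rho$ the
map $A_\rho(F)\to A_{\rho\cup0}(F)=A_\rho(F(*))$ is injective. With case~2
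this finishes item 1. Now let $0\in\sigma$, $0\notin\tau$,
$\rho=\sigma\cap\tau$ and $s\in A_\sigma(F)\cap A_\tau(F)$. Case~2 for
$\sigma$ and $\tau\cup0$ gives $s\in A_\rho(F')$ for some $F'$ as above.
The sheaf $F'/F$ is pure on a thickening of $Y_1$. So
$A_\rho(F'/F)\to A_\tau(F'/F)$ is injective by induction. As $s$ vanishes
in the second group, it vanishes in the first, and $s\in A_\rho(F)$.

It remains to prove necessity. By lemma~\ref{van},
$A_{[n]\setminus l}(F)=A_{[n]\setminus l}(F^h)$ for all $l$. If the
equalities of item 2 hold for $F$, then intersecting over $l\ne i$ gives
$A_{(i)}(F)=A_{(i)}(F^h)$. So the support of $F^h/F$ misses every $U_i$,
and $F=F^h$.
\end{proof}

\section{Construction of the map and its properties}

From now on $n,r\ge1$. Put
\[
K=k((z_1))\dots((z_n)),\quad V=K^r,\quad R=k[[z_1,\dots,z_n]],\quad
\pp_i=(z_{n-i+1},\dots,z_n)\subset R ,
\]
with $\pp_0=0$. For $\sigma\subset[n]$ let $K_\sigma\subset K$ be the ring
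of series in which $z_{n-i}$ has only nonnegative exponents for every
$i\in[n-1]\setminus\sigma$. For a $k$-subspace $W\subset V$ set
\[
W_\sigma=K_\sigma^r\quad\text{if }n\in\sigma,\qquad
W_\sigma=W\cap K_\sigma^r\quad\text{if }n\notin\sigma .
\]
The alternating sums of inclusions make a complex $C(W)$, with
$\bigoplus_{|\sigma|=q+1}W_\sigma$ in degree $q\ge0$. We have
\begin{equation}\label{ends}
H^0(C(W))=W\cap R^r,\qquad H^n(C(W))=V/(W+V_+),\quad\text{where }
V_+=\sum_{i<n}K^r_{[n]\setminus i}.
\end{equation}
We call $W$ \emph{Fredholm} if $C(W)$ has finite-dimensional cohomology.

For $u,w\in V$ let $(u,w)$ be the coefficient of $(z_1\cdots z_n)^{-1}$ in
$u_1w_1+\dots+u_rw_r$. We call $W$ \emph{closed} if $W=W^{\perp\perp}$ for
this pairing, that is, if $W$ is the orthogonal of some set. All these
notions apply, with $r=1$, to subspaces of $K$.

\begin{defn}
Let $B\subset K$ be a $k$-subalgebra. For a subspace $\Lambda\subset R$
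put $\Lambda^\vee=\{\mu\in K:\mu\Lambda\subset B\}$. We call $\Lambda$ a
\emph{polarization} of $B$ if $\dim\Lambda<\infty$,
$\Lambda\not\subset\pp_n$, and
\begin{equation}\label{bez}
1\in(\Lambda\cap\pp_{i+1})\cdot(\Lambda^\vee\cap K_{(i)})
\qquad\text{for }0\le i<n .
\end{equation}
A pair $(B,W)$, where $W\subset V$ is a $B$-submodule, is
\emph{admissible} if $B$ and $W$ are closed and $B$ has a polarization
$\Lambda$ such that $\Lambda^mB$ and $\Lambda^mW$ are Fredholm for
$0\le m<\dim\Lambda$.
\end{defn}

For a polarization, $\Lambda\Lambda^\vee=B$. Put $W\tw m=\Lambda^mW$ and
$W\tw{-m}=(\Lambda^\vee)^mW$ for $m\ge0$. Then
$B\tw l\,W\tw m=W\tw{l+m}$ for all integers $l,m$. If $W$ is closed, so is
$W\tw m=(B\tw{-m}\,W^\perp)^\perp$.

\begin{defn}
$\cM_n$ is the set of isomorphism classes of the following data:
\begin{center}
\begin{tabular}{lp{11cm}}
$X$ & an integral projective $k$-scheme of dimension $n$ such that $\oo_X$
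is an $S_2$-sheaf;\\[3pt]
$Y_\bullet$ & an affine flag on $X$ such that $Y_n$ is a single point
$x$;\\[3pt]
$z_1,\dots,z_n$ & a $k$-isomorphism $\widehat\oo_{X,x}\cong R$ under which
$J_i$ generates $\pp_i$ for each $i\le n$;\\[3pt]
$F$ & an $S_2$-sheaf on $X$;\\[3pt]
$e_x$ & a trivialization $\widehat F_x\cong R^r$.
\end{tabular}
\end{center}
\end{defn}

All the $Y_i$ are smooth at $x$, hence irreducible by lemma~\ref{flag}.
The data of \cite{O} belong to $\cM_n$.

The next construction does not use the condition $S_2$. Let $F$ be torsion
free and trivialized at $x$. For $n\in\sigma$, formula \eqref{rec} obtains
$A_\sigma(F)$ from $\widehat F_x$ by successively inverting $z_{n-i}$ and
completing along $\pp_i$. Hence $A_\sigma(F)=K_\sigma^r$, as in
\cite[\S5]{O}. By theorem~\ref{inter}, every $A_\sigma(F)$ is then a
subspace of $A_{[n]}(F)=V$. Put
\[
\Psi(F)=A_{[n-1]}(F)\subset V .
\]
Then $\Psi(\oo_X)$ is a subalgebra of $K$ and $\Psi(F)$ is a module over
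it. By lemma~\ref{van}, $\Psi(F)=\Psi(F^h)$. The \emph{Krichever map}
sends $D\in\cM_n$ to
\[
\Phi_n(D)=(\Psi(\oo_X),\Psi(F)).
\]
In the rest of this section $D\in\cM_n$ and $(B,W)=\Phi_n(D)$.

\begin{prop}\label{pol}
\begin{enumerate}
\item $C(W)=A(F)$. In particular, $W$ is Fredholm.
\item Let $L$ be an ample sheaf trivialized at $x$, and let
$\Lambda\subset H^0(X,L)\subset R$. Suppose that for $0\le i\le n$ the
elements of $\Lambda$ vanishing on $Y_{i+1}$ have no common zero on $U_i$.
Then $\Lambda$ is a polarization of $B$, and $W\tw m=\Psi(FL^m)$ for all
$m\in\mathbb Z$.
\end{enumerate}
\end{prop}

The hypothesis of item 2 holds for $\Lambda=H^0(X,L)$ once $L$ is replaced
by a large power.

\begin{proof}
For $n\notin\sigma$ we have $\sigma=[n-1]\cap(\sigma\cup n)$. So item 1
follows from theorem~\ref{inter}.

The hypothesis for $i=n$ says that $\Lambda\not\subset\pp_n$. For $i<n$
the cokernel of $(\Lambda\cap\pp_{i+1})\otimes_kL^{-1}\to\oo_X$ vanishes
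along $U_i$. Applying $A_{(i)}$ gives \eqref{bez}, because
$A_{(i)}(L^{-1})\subset\Lambda^\vee\cap K_{(i)}$. Since $\Lambda$
generates $L$, exactness of $A_{[n-1]}$ gives
$\Lambda\Psi(FL^m)=\Psi(FL^{m+1})$ for all $m$. Multiplying by
$\Lambda^\vee$ gives $\Psi(FL^m)=\Lambda^\vee\Psi(FL^{m+1})$, and item 2
follows.
\end{proof}

Let $\bar K=k((z_1))\dots((z_{n-1}))$, $K(j)=z_n^j\bar K[[z_n]]$ and
$V(j)=K(j)^r$. Let $W(j)$ be the image of $W\cap V(j)$ in
$V(j)/V(j+1)=\bar K^r$.

The local ring at the generic point $\eta$ of $Y_1$ is now a discrete
valuation ring. So for every $j\in\mathbb Z$ we can define
$F_j\subset F(*)$ by requiring the germ at $\eta$ to lie in
$\mathfrak m_\eta^jF_\eta$. It is a coherent $S_2$-sheaf: it is the hull
of any coherent subsheaf of $F(*)$ that equals $F$ on $U_0$ and has this
stalk at $\eta$. Its completion at $x$ is $z_n^jR^r$.

\begin{prop}\label{graded}
\begin{enumerate}
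\item $W=\bigcap_j(W+V(j))$.
\item Let $n\ge2$. The variety $Y_1^h$ and the sheaf $(F_j/F_{j+1})^h$,
with the induced flag, parameters and trivialization, form an element of
$\cM_{n-1}$. Its image under $\Phi_{n-1}$ is $(B(0),W(j))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau=\{1,\dots,n-1\}$. We have $A_{[n-1]}(F_j)=W$ and
$A_{\tau\cup n}(F_j)=V(j)$. So $W\cap V(j)=A_\tau(F_j)$ by
theorem~\ref{inter}. If $n=1$, this space is zero for $j\gg0$ by
lemma~\ref{filt}. If $n\ge2$, it is complete for the filtration by the
$A_\tau(F_l)$, by lemma~\ref{filt}, \eqref{compl} and exactness of
$A_\tau$. Item 1 follows in both cases.

The morphism $Y_1^h\to Y_1$ is finite, and it is an isomorphism near $x$.
So we do get an element of $\cM_{n-1}$. By exactness and lemma~\ref{van},
$W(j)=A_\tau(F_j/F_{j+1})=A_\tau((F_j/F_{j+1})^h)$. The same applies to
$B(0)$.
\end{proof}

The next proposition says that $W$ is determined by the top cohomology of
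its negative twists.

\begin{prop}\label{top}
Let $L$ be an ample sheaf trivialized at $x$. If $w\in V$ satisfies
\[
\Psi(L^{-m})\,w\subset\Psi(FL^{-m})+V_+\qquad\text{for all }m\gg0,
\]
then $w\in W$. Consequently, $W$ is closed.
\end{prop}

\begin{proof}
Replace $L$ by a power to which proposition~\ref{pol} applies. The
hypothesis reads $B\tw{-m}w\subset W\tw{-m}+V_+$ for $m\ge m_0$. We claim
that
\begin{equation}\label{shift}
B\tw{-m}\,w\subset W\tw{-m}+z_n^jV_+
\qquad\text{for all }j\in\mathbb Z,\ m\ge m_0 .
\end{equation}
Note that $V_+$ is an $R$-module, so this is clear for $j\le0$. For $j>0$,
the $j$-th power of \eqref{bez} with $i=0$ gives
$1\in(\Lambda^j\cap z_n^jR)\,B\tw{-j}$. The claim then follows from the
hypothesis for $m+j$.

We use induction on $n$. If $n=1$, then $z_n^jV_+=V(j)$. By
proposition~\ref{graded} for $FL^{-m}$ we get
$B\tw{-m}w\subset W\tw{-m}$, so $w\in W$.

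Let $n\ge2$ and $w\in V(j)$, with image $\bar w\in V(j)/V(j+1)$. It is
enough to prove that $\bar w\in W(j)$. Indeed, the hypothesis is preserved
when an element of $W$ is subtracted from $w$. Repeating the argument
gives $w\in\bigcap_l(W+V(l))=W$.

Put $G=F_j/F_{j+1}$ and consider the exact sequence
\[
H^{n-1}(X,F_jL^{-m})\longrightarrow H^{n-1}(X,GL^{-m})
\stackrel{\delta}{\longrightarrow}
H^n(X,F_{j+1}L^{-m})=\frac{V}{W\tw{-m}+z_n^{j+1}V_+}.
\]
Let $\mu\in B\tw{-m}\cap K(0)$, with image $\bar\mu\in\bar K$. Then
$\mu w\in A_{\{1,\dots,n\}}(F_jL^{-m})$ is an $(n-1)$-cochain that lifts
the cocycle $\bar\mu\bar w$ of $A(GL^{-m})$. So
$\delta[\bar\mu\bar w]=\pm[\mu w]$, which is zero by \eqref{shift}. Thus
$[\bar\mu\bar w]$ comes from $H^{n-1}(X,F_jL^{-m})$.

Let $I$ be the annihilator of $\Ext^{1-n}(F_j,\omega)$. Choose $e$ such
that $IL^e$ is generated by sections $f_1,\dots,f_s$. By \eqref{dual},
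$\dim\oo_X/I\le n-3$, and each $f_b$ kills $H^{n-1}(X,F_jL^{-m})$ for
$m\gg0$. Hence the class of $\bar f_b\bar\mu\bar w$ vanishes in
$H^{n-1}(X,GL^{e-m})$, and so in $H^{n-1}(Y_1^h,G^hL^{e-m})$.

By proposition~\ref{graded}, $\bar\mu$ runs over $\Psi(L^{-m}|_{Y_1^h})$.
The common zeros of the $f_b$ have dimension at most $n-3$. So by
lemma~\ref{van} the products $\bar f_b\bar\mu$ span
$\Psi(L^{e-m}|_{Y_1^h})$. In view of \eqref{ends}, $\bar w$ satisfies the
hypothesis of the proposition for $G^h$ on $Y_1^h$. By induction,
$\bar w\in\Psi(G^h)=W(j)$.

We turn to closedness. By what we have proved, $W$ is the common kernel of
the functionals $w\mapsto\varphi(\mu w)$, where $\mu\in B\tw{-m}$ and
$\varphi$ is a functional vanishing on $W\tw{-m}+V_+$. An element of $K$
contains only finitely many monomials with all exponents negative, and
these monomials give a basis of $V/V_+$. So $\varphi=(u,\cdot)$ for some
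$u\in R^r$, and $\varphi(\mu w)=(\mu u,w)$. Thus $W$ is the orthogonal of
a set.
\end{proof}

\section{Complexes of an admissible pair and their exactness}

In this section $(B,W)$ is any admissible pair and $\Lambda$ is a
polarization as in the definition. Whatever is said of $W$ applies also to
$B$.

Let $P=\Proj\Sym\Lambda\cong\mathbb P^N$, where $N=\dim\Lambda-1$. Let
$Z_i\subset P$ be the linear subspace defined by $\Lambda\cap\pp_i$. Then
$Z_0=P$, and $Z_n$ is a rational point $p$. Put $Z_{n+1}=\varnothing$.

Let $\sigma\ne\varnothing$. Then $\Lambda B_\sigma$ is an invertible
$B_\sigma$-submodule of $K$, and
$W\tw{m+1}_\sigma=\Lambda\,W\tw m_\sigma$ for all $m$. For $n\in\sigma$
this holds because $\Lambda$ contains a unit of $R$. For $n\notin\sigma$,
choose $i\in\sigma$ and write \eqref{bez} as $1=\sum\lambda_a\mu_a$. Both
claims then follow from $\mu_a\Lambda\subset B_\sigma$ and
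$\mu_aW\tw{m+1}_\sigma\subset W\tw m_\sigma$.

So $\Lambda$ defines compatible affine morphisms
$g_\sigma:\Spec B_\sigma\to P$ with $g_\sigma^*\oo(1)=\Lambda B_\sigma$.
The quasicoherent sheaves $\cW_\sigma=g_{\sigma*}\widetilde{W_\sigma}$
form a complex $\cW^\bullet$ on $P$, and
\begin{equation}\label{hyper}
R\Gamma(P,\cW^\bullet(m))=C(W\tw m)\qquad\text{for all }m\in\mathbb Z .
\end{equation}
The complex obtained from $B$ is denoted by $\cB^\bullet$.

\begin{lemma}\label{pos}
Let $i=\min\sigma$, and let $I_\sigma\subset B_\sigma$ be the ideal of
$g_\sigma^{-1}(Z_i)$.
\begin{enumerate}
\item Each $W\tw m_\sigma$ is closed in $K_\sigma^r$ for the $\pp_i$-adic
topology.
\item $g_\sigma^{-1}(Z_{i+1})=\varnothing$.
\item The ideal $I_\sigma$ is finitely generated, and $B_\sigma$ is the
inverse limit of a sequence of quotient rings in which $I_\sigma$ is
nilpotent. In particular, $I_\sigma$ lies in the Jacobson radical.
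\end{enumerate}
\end{lemma}

\begin{proof}
The ring $K_\sigma$ is a power series ring in $z_{n-i+1},\dots,z_n$, so it
is $\pp_i$-adically complete. Expand $u\in V$ in these $i$ variables. Only
finitely many terms have all $i$ exponents negative. Hence $(u,\cdot)$
vanishes on $\pp_i^lK_\sigma^r$ for $l\gg0$. As $W\tw m$ is the orthogonal
of a set, item 1 follows.

Item 2 is \eqref{bez} for $i<n$ and is trivial for $i=n$. Item 3 follows
from item 1, because
$I_\sigma=(\Lambda\cap\pp_i)(\Lambda B_\sigma)^{-1}\subset\pp_iK_\sigma$.
\end{proof}

\begin{prop}\label{exact}
The complex $\cW^\bullet$ is exact in positive degrees. The sheaf
$\cH^0(\cW^\bullet)$ is coherent, and the projection to $\cW_{(n)}$
identifies its completion at $p$ with $R^r$.
\end{prop}

\begin{proof}
Beilinson's resolution of the diagonal \cite{Be} presents any bounded
complex $G$ of quasicoherent sheaves on $P$ as an iterated extension of
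the complexes $R\Gamma(P,G(-a))\otimes_k\Omega_P^a(a)[a]$, $0\le a\le N$.
Take $G=\cW^\bullet(N)$. By \eqref{hyper} and the Fredholm condition,
$\cW^\bullet$ has coherent cohomology sheaves.

Let $y\in Z_i\setminus Z_{i+1}$ be a closed point. We claim that
$g_{(l)}^{-1}(y)=\varnothing$ for $l\ne i$. For $l<i$ this is item 2 of
lemma~\ref{pos}. For $l>i$ the closed set $g_{(l)}^{-1}(y)$ is disjoint
from $g_{(l)}^{-1}(Z_l)$, which contains all closed points by item 3. This
proves the claim.

If $\sigma\ne\{i\}$, then $g_\sigma$ factors through some $g_{(l)}$ with
$l\ne i$. So for a coherent sheaf $T$ supported at $y$, the projection
formula gives $\cW_\sigma\Lo T=0$. Hence
\begin{equation}\label{fibre}
\cW^\bullet\Lo T\cong\cW_{(i)}\Lo T .
\end{equation}
The right side has no cohomology in positive degrees. If the highest
nonzero cohomology sheaf of $\cW^\bullet$ were in positive degree, its
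fibre at every closed point would therefore vanish. This contradicts
Nakayama's lemma.

Now take $y=p$ and $T=\oo_P/\mathfrak m_p^l$. Then \eqref{fibre} gives
$\cH^0(\cW^\bullet)\otimes T=R^r/\mathfrak m_p^lR^r$. In particular, the
ideal $\mathfrak m_pR\subset\pp_n$ has finite codimension. So the limit
over $l$ is $R^r$.
\end{proof}

Let $\pi:X\to P$ be the finite morphism with
$\pi_*\oo_X=\cH^0(\cB^\bullet)$. Let $F$ be the coherent sheaf on $X$ with
$\pi_*F=\cH^0(\cW^\bullet)$. Local sections of these sheaves are elements
of $K$ and of $V$, so $X$ is integral and $F$ is torsion free. Put
$L=\pi^*\oo(1)$ and $Y_i=\pi^{-1}(Z_i)$.

By proposition~\ref{exact}, $Y_n$ is a single point $x$, with
$\widehat\oo_{X,x}=R$ and $\widehat F_x=R^r$. In particular, $\dim X=n$.
The sheaf $L$ is ample, and it is trivialized at $x$ by the inclusion
$\Lambda\subset R$. By \eqref{ends} and \eqref{hyper},
\begin{equation}\label{sections}
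H^0(X,FL^m)=W\tw m\cap R^r .
\end{equation}
For $i<n$ we have $K_{(i)}/\pp_iK_{(i)}=(R/\pp_i)[z_{n-i}^{-1}]$. So by
\eqref{bez} a power of $z_{n-i}$ lies in $\pp_i+(\Lambda\cap\pp_{i+1})R$.
By induction, the radical of $(\Lambda\cap\pp_i)R$ is $\pp_i$. Completed
local rings of a reduced algebraic scheme are reduced, so $J_iR=\pp_i$.

\begin{prop}\label{affine}
The flag $Y_\bullet$ is affine.
\end{prop}

\begin{proof}
We use two general facts. First, by Grothendieck duality \cite{Ne},
$\Hom(G[q],\omega)=H^q(X,G)^*$ for every complex $G$ with quasicoherent
cohomology. Second, let $I$ be a finitely generated ideal of a ring $S$,
and let $M,M'$ be complexes of $S$-modules. If $M\Lo S/I=0$ and $M'$ is
derived $I$-complete, then $R\Hom_S(M,M')=0$. Modules killed by a power of
$I$ are derived complete, and so are inverse limits, direct summands and
complexes of derived complete modules. See \cite[Tag 091N]{St}.

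The stratum $U_n$ is a point. Fix $i<n$ and a coherent sheaf $E$ on $U_i$.
Let $G$ be its derived direct image on $X$. Then $G$ vanishes outside
$Y_i$, and its derived restriction to any closed subscheme supported in
$Y_{i+1}$ is zero.

The morphisms $g_\sigma$ lift to $X$. From now on we regard them as
morphisms to $X$, and $\cB^\bullet$ as a resolution of $\oo_X$. Represent
$\omega$ by a bounded above complex of vector bundles. We claim that for
$i\notin\sigma$
\[
R\Hom_X(G,\cB_\sigma\otimes\omega L^{-m})
=R\Hom_{B_\sigma}\bigl(\mathbf Lg_\sigma^*G,\,
g_\sigma^*(\omega L^{-m})\bigr)=0 .
\]
If $\min\sigma<i$, then $\mathbf Lg_\sigma^*G=0$ by item 2 of
lemma~\ref{pos}. If $\min\sigma>i$, then
$\mathbf Lg_\sigma^*G\Lo B_\sigma/I_\sigma=0$. The second argument is a
complex of finitely generated projective $B_\sigma$-modules, so it is
derived $I_\sigma$-complete by item 3. This proves the claim.

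Let $\cB'\subset\cB^\bullet$ be the subcomplex of the terms with
$i\in\sigma$. The claim gives
\[
H^q(U_i,EL^m)^*=\Hom(G[q],\cB'\otimes\omega L^{-m}).
\]
Write \eqref{bez} for this $i$ as $1=\sum_{a=1}^s\lambda_a\mu_a$.
Multiplication by $\mu_a$ is defined on every term of $\cB'$, and it gives
a morphism $\cB'\to\cB'L^{-1}$. So the map
$(\lambda_a):(\cB'L^{-1})^{\oplus s}\to\cB'$ has a section. By duality,
the maps
\[
(\lambda_a):H^q(U_i,EL^m)\longrightarrow H^q(U_i,EL^{m+1})^{\oplus s}
\]
are injective for all $m$.

Since $\lambda_a$ vanishes on $Y_{i+1}$, we have
$U_i\cap\{\lambda_a\ne0\}=Y_i\cap\{\lambda_a\ne0\}$, and this set is
affine. So for $q>0$ each class in $H^q(U_i,E)$ is killed by a power of
each $\lambda_a$. It is then killed by all monomials of large degree in
the $\lambda_a$, and by injectivity it is zero. By Serre's criterion,
$U_i$ is affine.
\end{proof}

The subspaces $\Psi(FL^m)\subset V$ are now defined.

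\begin{prop}\label{dense}
$\Psi(FL^m)\subset W\tw m$ for all $m\in\mathbb Z$.
\end{prop}

\begin{proof}
Let $\sigma_i=\{i,\dots,n-1\}$. We prove that
$A_{\sigma_i}(FL^m)\subset W\tw m$ for all $m$, by descending induction on
$i$. For $i=n$ we have $\sigma_n=\varnothing$, and this is
\eqref{sections}.

Let $i<n$, $s\in A_{\sigma_i}(FL^m)$ and $l\ge1$. Write \eqref{bez} for
this $i$ as $1=\sum\lambda_a\mu_a$. Put
$E'=\iota_{i*}\iota_i^*(FL^m/J_i^lFL^m)$, and let $E\subset E'$ be the
image of $FL^m$. By \eqref{rec}, the reduction of $s$ modulo $J_i^l$ lies
in $A_{\sigma_{i+1}}(E'')$ for some coherent $E''\subset E'$.

The sheaf $E'/E$ is supported on $Y_{i+1}$. So for $e\gg0$ every monomial
$\lambda$ of degree $e$ in the $\lambda_a$ maps $E''$ into $EL^e$. For
$e\gg0$ the map $A_{\sigma_{i+1}}(FL^{m+e})\to A_{\sigma_{i+1}}(EL^e)$ is
surjective. This follows from exactness if $i<n-1$, and from Serre
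vanishing if $i=n-1$. The induction hypothesis now gives
\[
\lambda s\in W\tw{m+e}_{\sigma_i}+\pp_i^lK^r_{\sigma_i}.
\]
Expanding $s=(\sum\lambda_a\mu_a)^es$, we get
$s\in W\tw m_{\sigma_i}+\pp_i^lK^r_{\sigma_i}$. As $l$ is arbitrary,
$s\in W\tw m$ by item 1 of lemma~\ref{pos}.
\end{proof}

\section{The Krichever correspondence}

\begin{theorem}\label{main}
For every field $k$ and all $n,r\ge1$, the Krichever map is a bijection
\[
\Phi_n:\ \cM_n\ \stackrel{\sim}{\longrightarrow}\
\{\text{admissible pairs }B\subset K,\ W\subset K^r\}.
\]
If $(B,W)=\Phi_n(X,Y_\bullet,z_1,\dots,z_n,F,e_x)$, then
\begin{enumerate}
\item $H^q(X,\oo_X)=H^q(C(B))$ and $H^q(X,F)=H^q(C(W))$ for all $q$;
\item for $n\ge2$ and $j\in\mathbb Z$, the pair $(B(0),W(j))$ is the image
under $\Phi_{n-1}$ of the variety $Y_1^h$ with the sheaf
$(F_j/F_{j+1})^h$;
\item for any $\Lambda$ as in the definition of an admissible pair,
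$X=\Proj\bigoplus_{m\ge0}(\Lambda^mB\cap R)$, and $F$ is the sheaf of the
graded module $\bigoplus_{m\ge0}(\Lambda^mW\cap R^r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{pol} and~\ref{top}, applied to $\oo_X$, $F$ and their
twists, show that every $\Phi_n(D)$ is admissible. Items 1 and 2 are
contained in propositions~\ref{pol} and~\ref{graded}. Item 3 will follow
from bijectivity and \eqref{sections}.

\underline{Surjectivity.} Let $(B,W)$ be admissible, and let $X$,
$Y_\bullet$, $F$, $L$ be as in \S5. By proposition~\ref{dense} and
\eqref{sections},
\[
H^0(X,F^hL^m)\subset\Psi(F^hL^m)\cap R^r=\Psi(FL^m)\cap R^r
\subset H^0(X,FL^m)
\]
for all $m$. Hence $F=F^h$, and likewise $\oo_X=\oo_X^h$. We have obtained
an element $D\in\cM_n$.

Let $(B',W')=\Phi_n(D)$. By the definition of the flag, $\Lambda$
satisfies the hypothesis of proposition~\ref{pol}. So $(B',W')$ is
admissible with the same polarization, and
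$W'\tw m=\Psi(FL^m)\subset W\tw m$. This gives an inclusion of complexes
$(\cW')^\bullet\subset\cW^\bullet$. By proposition~\ref{exact} and
\eqref{sections}, both are resolutions of $\pi_*F$. So the inclusion is a
quasi-isomorphism. Comparing $H^n$ by means of \eqref{ends} and
\eqref{hyper}, we find
\[
W\tw{-m}+V_+=\Psi(FL^{-m})+V_+\qquad\text{for all }m .
\]
For $w\in W$ we have $\Psi(L^{-m})w\subset B\tw{-m}w\subset W\tw{-m}$. So
$w\in W'$ by proposition~\ref{top}. Thus $W=W'$, and likewise $B=B'$.

\underline{Injectivity.} Let $D,D'\in\cM_n$ have the same image $(B,W)$.
The ring $B_{(0)}$ is the coordinate ring of both $U_0$ and $U_0'$. So
$k(X)=k(X')$ inside $K$. On $X$ choose a very ample $L$ such that
$\Lambda=H^0(X,L)$ satisfies the hypothesis of proposition~\ref{pol}.
Trivialize $L$ at $x$ by a global section, so that
$1\in\Lambda\subset k(X)\cap R$.

On $X'$ consider the fractional ideals $I=\Lambda\oo_{X'}$ and
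$I^{-1}=\bigcap\lambda^{-1}\oo_{X'}$, where $\lambda$ runs over a basis of
$\Lambda$. By lemma~\ref{van}, $A_{[n]}$ takes the value $K$ on every
nonzero fractional ideal. By theorem~\ref{inter} and exactness, for $i<n$
we have, inside $K$,
\[
A_{(i)}(I^{-1})=\bigcap\lambda^{-1}B_{(i)}\supset\Lambda^\vee\cap K_{(i)} .
\]
So $1\in A_{(i)}(II^{-1})$ by \eqref{bez}, and $I$ is invertible at the
points of $U_i'$. It is also invertible at $x'$, because
$1\in\Lambda\subset k(X')\cap R=\oo_{X',x'}$. Therefore the birational map
$X'\dashrightarrow X\subset\Proj\Sym\Lambda$ is a morphism. By symmetry it
is an isomorphism, and we identify $X'$ with $X$.

The ring $k(X)\cap R$, its ideals $k(X)\cap\pp_i$ and its embedding in $R$
determine the point $x$, the flag and the parameters. So these agree. Both
$F$ and $F'$ are subsheaves of the constant sheaf $k(X)W_{(0)}\subset V$,
and $A_{(i)}(F+F')=W_{(i)}=A_{(i)}(F)$ for all $i$. Hence $F'\subset F$,
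and $F'=F$ by symmetry. Both trivializations are induced by the inclusion
$F_x\subset R^r$. Thus $D=D'$.
\end{proof}

When $Y_1$ is ample, the polarization can be chosen canonically, and the
Fredholm conditions no longer involve it.

\begin{cor}
Let $B\subset K$ be a closed subalgebra and $W\subset V$ a closed
$B$-submodule. The pair $(B,W)$ comes from data in which $Y_1$ is the
support of an ample effective Cartier divisor if and only if
\begin{enumerate}
\item $z_n^jB$ and $z_n^jW$ are Fredholm for all $j\in\mathbb Z$, and
\item $z_n^dB\cap R$ is a polarization of $B$ for some $d\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
For such data, $z_n^{-j}W$ is the image of the $S_2$-sheaf $F_j$,
trivialized by means of $z_n^{-j}$. So it is Fredholm, and likewise for
$B$. Take $d$ large such that $dY_1$ is Cartier, and trivialize
$L=\oo_X(dY_1)$ by means of $z_n^d$. Then $H^0(X,L)=z_n^dB\cap R$ is a
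polarization by proposition~\ref{pol}.

Conversely, $\Lambda=z_n^dB\cap R$ contains $z_n^d$. So
$\Lambda^mB=z_n^{dm}B$ and $\Lambda^mW=z_n^{dm}W$, and the pair is
admissible. The section $z_n^d$ of the ample sheaf $L$ of \S5 vanishes on
$Y_1$. It generates the $B_{(0)}$-module $H^0(U_0,L)=z_n^dB_{(0)}$, so it
has no other zeros.
\end{proof}

\begin{remark}
The condition $S_2$ cannot be weakened. The map $\Phi_n$ is defined for
all integral $X$ and torsion free $F$, and it takes the same value on
$(X,F)$ and $(X^h,F^h)$. So two such data have the same image exactly when
their hulls are isomorphic. By theorem~\ref{inter}, $C(\Psi(F))=A(F)$
holds only for $S_2$-sheaves.
\end{remark}

\begin{remark}
Over an algebraically closed field, every normal projective variety with a
nonzero reflexive sheaf occurs in $\cM_n$. Take general hyperplane
sections for $Y_1,\dots,Y_{n-1}$ and a general point for $x$. This
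includes varieties that are not Cohen--Macaulay, such as normal cones over
abelian surfaces.
\end{remark}

\begin{remark}
The image of the original map of \cite{O} consists of the admissible pairs
with two further properties. First, all $B_{(i)}$ are Cohen--Macaulay
rings and all $W_{(i)}$ are projective $B_{(i)}$-modules. These are the
sections of the completions of $\oo_X$ and $F$ along $U_i$. So this says
that $X$ is Cohen--Macaulay and $F$ is locally free. Second, each of the
$n$ algebras $B$, $B(0)$, $B(0)(0),\dots$ satisfies item 2 of the
corollary, in its last variable, for two consecutive values of $d$. For
$B$ this makes $dY_1$ and $(d+1)Y_1$, and hence $Y_1$, ample Cartier
divisors. Then $Y_1=Y_1^h$ is Cohen--Macaulay, and one continues by item 2
of theorem~\ref{main}.
\end{remark}

\begin{remark}
Each of the three conditions on an admissible pair is needed, already for
$n=2$ and $W=B$. For real $\alpha>0$ let $B^\alpha\subset K$ consist of
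the series that involve only monomials $z_1^az_2^b$ with
$a+\alpha b\le0$. The complex $C(z_2^jB^\alpha)$ splits according to the
signs of $a$ and $b$. Its $H^1$ vanishes, and its $H^0$ and $H^2$ have
bases indexed by lattice points in bounded triangles.
\begin{itemize}
\item For irrational $\alpha$ the algebra $B^\alpha$ is closed and all
$z_2^jB^\alpha$ are Fredholm. It is not in the image, because
$B^\alpha_{(0)}$ is the semigroup algebra of an irrational cone and is not
finitely generated.
\item The Laurent polynomials in $B^1$ form an algebra with polarization
$\Lambda=k+kz_1+kz_2$, and all its twists are Fredholm. It is not closed.
\item The algebra $K$ is closed and has the same polarization. It is not
Fredholm.
\end{itemize}
\end{remark}

\begin{remark}
We have not treated complete varieties that are not projective. We also do
not know whether, for a closed pair with a polarization, the Fredholm
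property of $B$ and $W$ already implies that of their twists.
\end{remark}

\end{document}
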